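\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}

\title{The Second Term and the Case of Equality in the Fundamental Gap Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study convex domains whose fundamental gap is close to the lower bound of Andrews and Clutterbuck. We show that the least gap of a convex plane domain of diameter $1$ and width $w$ is $3\pi^2+(\pi^2-6)w^2+o(w^2)$, and that the ends of any asymptotically optimal domain are asymptotically circular. We also prove, in all dimensions, a conjecture of Nguyen and Stancu: among convex potentials, the lower bound is attained only by a constant potential on an interval.
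\end{abstract}

\section{Introduction}

We consider the operator $-\Delta+V$ with Dirichlet boundary conditions on a bounded, convex domain $\Om\subset\R^n$ of diameter $D$, where $V:\Om\to\R$ is convex. Its first two eigenvalues $\la_1<\la_2$ define the fundamental gap
\begin{align*}
\Ga(\Om,V)=\la_2-\la_1,
\end{align*}
and we write $\Ga(\Om)$ when $V=0$. Andrews and Clutterbuck, \cite{AC}, proved that
\begin{align}\label{eqn:AC}
\Ga(\Om,V)\geq\frac{3\pi^2}{D^2}.
\end{align}
Thin rectangles show that the constant cannot be increased. Our aim is to find how closely a plane domain of given width can approach this bound, and to decide when the bound is attained.

\begin{defn}[The Least Gap $\gamma(w)$]
The width of a convex plane domain is the least width of a strip containing it. For $0<w<1$, we let $\gamma(w)$ be the infimum of $\Ga(\Om)$ over convex plane domains of diameter $1$ and width $w$.
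\end{defn}

\begin{defn}[Normal Position]\label{def:normal}
A convex plane domain of diameter $1$ and width $w$ is in normal position if it lies in the strip $|y|<w/2$ and its projection onto the $x$-axis is an interval $(0,d)$. We then write
\begin{align*}
\Om=\{(x,y):|y|<w/2,\ a_-(y)<x<d-a_+(y)\},
\end{align*}
where $a_\pm$ are non-negative convex functions. Note that $\sqrt{1-w^2}\leq d\leq1$.
\end{defn}

One such domain is the truncated disc
\begin{align*}
S_w=\left\{(x,y):(x-\tfrac12)^2+y^2<\tfrac14,\ |y|<w/2\right\},
\end{align*}
for which $d=1$ and $a_\pm(y)=y^2+O(y^4)$. Our main result is the following.

\begin{thm}\label{thm:second}
As $w\to0$,
\begin{align*}
\gamma(w)=3\pi^2+(\pi^2-6)w^2+o(w^2),
\end{align*}
and $\Ga(S_w)$ has the same expansion. Thus convex plane domains of diameter $D$ and width $w$ satisfy
\begin{align*}
\Ga(\Om)\geq\frac{3\pi^2}{D^2}+\left(\pi^2-6-o(1)\right)\frac{w^2}{D^4}
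\end{align*}
uniformly as $w/D\to0$, and the constant $\pi^2-6$ is optimal.
\end{thm}

\begin{rem}
A thin rectangle of diameter $1$ has gap $3\pi^2/(1-w^2)$. Its second coefficient is $3\pi^2\approx29.6$, while $\pi^2-6\approx3.87$, and so rectangles are far from optimal at this order. Since $|\Om|\leq wD\leq2|\Om|$ and $|S_w|=w+O(w^3)$, the theorem also holds, with the same constant, if we prescribe the area in place of the width.
\end{rem}

The proof also determines the shape of the ends of an asymptotically optimal domain.

\begin{thm}\label{thm:shape}
Take a sequence of domains in normal position with $w\to0$ and $\Ga(\Om)=3\pi^2+(\pi^2-6)w^2+o(w^2)$. Then $d=1-o(w^2)$, and
\begin{align*}
w^{-2}a_\pm(wt)\to t^2
\end{align*}
locally uniformly for $|t|<\tfrac12$.
\end{thm}

Our last theorem holds in every dimension and for every convex potential.

\begin{thm}\label{thm:equality}
Equality holds in \eqref{eqn:AC} if and only if $n=1$ and $V$ is constant.
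\end{thm}

Let us describe the earlier work on these questions. The inequality \eqref{eqn:AC} goes back to a conjecture of van den Berg, \cite{vdB}. Before \cite{AC}, it had been proved on an interval, with its case of equality, by Lavine, \cite{L}, and for doubly symmetric plane domains in \cite{BM}, \cite{D}. The dependence of the gap on further geometric quantities was studied numerically in \cite{AF}. Amato, Bucur and Fragal\`a, \cite{ABF}, answered a question of Yau by showing that \eqref{eqn:AC} is strict when $V=0$ and $n\geq2$, and they obtained the bound
\begin{align*}
\Ga(\Om)\geq\frac{3\pi^2}{D^2}+c_n\frac{w^6}{D^8}.
\end{align*}
They left open both the optimal power of $w$ and any explicit value for the constant. Theorem \ref{thm:second} gives the power and the asymptotically optimal constant in the plane.

Once potentials are allowed, there is no remainder depending on $\Om$ alone. Nguyen and Stancu, \cite{NS}, extending an example in \cite{ABF}, showed that the infimum of $\Ga(\Om,V)$ over convex $V$ is $3\pi^2/D^2$ on every convex domain. They conjectured the statement of Theorem \ref{thm:equality}, for potentials convex on a neighbourhood of $\overline\Om$. Our proof of it follows the bisection strategy used for $V=0$ in \cite{ABF}, and relies on their one dimensional inequality. We conclude in a different way, by studying the gradient lines of the quotient of the first two eigenfunctions.

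To prove Theorem \ref{thm:second} we compare $\Om$ with an ordinary differential operator whose potential is the first eigenvalue of the cross-section, as in the work of Jerison, \cite{J}. This operator alone does not give the second term. For $S_w$, the cross-sections are constant except within $O(w^2)$ of the two ends, and there the variables do not separate even approximately. It is known that the effect of a fixed end on a long rectangle is to change its effective length, \cite{GJ}, but we need an estimate which is uniform over all ends and all sides. We obtain it by showing that the ends raise $\la_2$ by at least about four times as much as they raise $\la_1$. It is then enough to bound their effect on $\la_2$ from below.

\begin{rem}
Theorems \ref{thm:second} and \ref{thm:shape} are asymptotic statements for $n=2$ and $V=0$. We do not determine the corresponding constant in higher dimensions, or the exact minimiser for a fixed $w$.
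\end{rem}

The paper is organised as follows. In Section \ref{sec:equality} we prove Theorem \ref{thm:equality}. In Section \ref{sec:cross} we use its one dimensional case to show that a thin domain with gap close to $3\pi^2$ has almost constant cross-sections away from its ends. Section \ref{sec:ends} contains the estimate on the ends. In Section \ref{sec:disc} we estimate the gap of $S_w$, and complete the proofs of Theorems \ref{thm:second} and \ref{thm:shape}.

\section{The Case Of Equality}\label{sec:equality}

We scale so that $D=1$, and let $u_1>0$ and $u_2$ be orthonormal eigenfunctions for $\la_1$ and $\la_2$. The potential is bounded below and locally Lipschitz, and $C_c^\infty(\Om)$ is dense in the form domain. Hence $u_j\in C^2(\Om)$. By Kato's inequality and the convexity of $\Om$, the $u_j$ are bounded and extend continuously by zero to $\pa\Om$. Setting $f=u_2/u_1$, we have the usual identity
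\begin{align}\label{eqn:ground}
\int_\Om u_1^2|\nabla f|^2=\Ga(\Om,V)\int_\Om u_2^2.
\end{align}
We need two known results.

\begin{thm}[Theorem 1.5 in \cite{AC}]\label{thm:modulus}
For distinct points $p,q\in\Om$,
\begin{align*}
\left(\nabla\log u_1(q)-\nabla\log u_1(p)\right)\cdot\frac{q-p}{|q-p|}\leq-2\pi\tan\frac{\pi|q-p|}{2}.
\end{align*}
\end{thm}

The case of smooth data implies the general case. Indeed, we can exhaust $\Om$ by smooth, strictly convex domains and mollify $V$. The first eigenfunctions then converge in $C^1_{\rm loc}$, and a smaller diameter only improves the estimate.

\begin{thm}[Section 2 of \cite{ABF}]\label{thm:1d}
Let $m$ be a positive, integrable, log concave function on an interval $I$ of length at most $1$, centred at $0$. Suppose that
\begin{align*}
(\log m)'(t)-(\log m)'(s)\leq-4\pi\tan\frac{\pi(t-s)}{2}
\end{align*}
for almost all $s<t$. Then every $g\in H^1_{\rm loc}(I)\cap L^2(m)$ with $\int gm=0$ satisfies
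\begin{align*}
\int_I(g')^2m\geq3\pi^2\int_Ig^2m.
\end{align*}
If equality holds for some $g\neq0$, then $I=(-\tfrac12,\tfrac12)$ and $m$ is a multiple of $\cos^2\pi t$.
\end{thm}

In the case of equality, the Euler--Lagrange equation shows that $g\cos\pi t$ is a combination of $\sin2\pi t$ and $\cos2\pi t$. Since $g$ has finite energy, it is then a multiple of $\sin\pi t$.

For $n\geq2$ we reduce to Theorem \ref{thm:1d} by the bisection method of \cite{PW}, in the form given in \cite{LS}. We call a non-empty, open, convex set $K\subset\Om$ \emph{balanced} if $\int_Ku_1u_2=0$. We also define
\begin{align*}
\Theta=u_1^2|\nabla f|^2-3\pi^2u_2^2\quad\text{in }\Om,\qquad\Theta=0\quad\text{on }\pa\Om.
\end{align*}
This function is lower semicontinuous and bounded below on $\overline\Om$.

Fix a dense sequence $A_1,A_2,\ldots$ of affine subspaces of codimension $2$, and let $K_0$ be balanced. Given a balanced set $K_{k-1}$, we rotate a half-space about $A_k$. By the intermediate value theorem, some hyperplane containing $A_k$ divides $K_{k-1}$ into two parts, each of which is balanced or empty. We may take $K_k$ to be either non-empty part.

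The set $S=\bigcap\overline{K_k}$ is a point or a segment. Otherwise, some $A_k$ would meet the relative interior of $S$ transversally, and $S$ would have points strictly on both sides of the $k$th hyperplane. Along a subsequence, normalised Lebesgue measure on $K_k$ converges weakly to a probability measure $\mu$ on $S$, with
\begin{align}\label{eqn:needle}
\int u_1u_2\ud\mu=0,\qquad\int\Theta\ud\mu\leq\limsup_{k\to\infty}\frac1{|K_k|}\int_{K_k}\Theta.
\end{align}
If $S$ is a segment, then by the Brunn--Minkowski inequality $\mu$ has a density $\rho$ such that $\rho^{1/(n-1)}$ is concave. If this segment meets $\Om$, then its relative interior lies in $\Om$, and by Theorem \ref{thm:modulus} the weight $m=\rho u_1^2$ satisfies the assumptions of Theorem \ref{thm:1d}.

\begin{lem}\label{lem:balanced}
For every balanced set $K$, we have $\int_K\Theta\geq0$.
\end{lem}

\begin{proof}{Lemma \ref{lem:balanced}}
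Suppose not. Starting from $K_0=K$, we keep at each step a part on which the average of $\Theta$ is no larger than before. This gives $\int\Theta\ud\mu<0$. If $S$ is a point, or lies in $\pa\Om$, then $u_2=0$ on $S$, and so $\Theta\geq0$ there. In the remaining case, Theorem \ref{thm:1d} with $g=f|_S$ gives $\int\Theta\ud\mu\geq0$. Each case is a contradiction.
\end{proof}

\begin{proof}{Theorem \ref{thm:equality}}
A constant potential on an interval gives equality. Conversely, suppose that $\Ga(\Om,V)=3\pi^2$. If $n=1$, then \eqref{eqn:ground} and Theorem \ref{thm:1d} show that $u_1$ is a multiple of $\cos\pi t$, and so $V$ is constant.

Now let $n\geq2$, and let $p\in\Om$ be any point with $f(p)\neq0$. We start from $K_0=\Om$, and always keep a part whose closure contains $p$. By \eqref{eqn:ground} we have $\int_\Om\Theta=0$, and so Lemma \ref{lem:balanced} gives $\int_{K_k}\Theta=0$ for every $k$. From \eqref{eqn:needle}, $S$ is a segment containing $p$, and $\int\Theta\ud\mu\leq0$.

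It follows that equality holds in Theorem \ref{thm:1d}, and that the component of $\nabla f$ perpendicular to $S$ vanishes along $S$. In particular $S$ has length $1$, so that its endpoints lie on $\pa\Om$. If $t$ is arclength measured from its midpoint, then $\rho u_1^2$ is a multiple of $\cos^2\pi t$. Applying Theorem \ref{thm:modulus} to the points $\pm t$, we find that $(\log\rho)'(t)\geq(\log\rho)'(-t)$ for $t>0$. The concave function $\log\rho$ is therefore affine, and since $\rho^{1/(n-1)}$ is concave, $\rho$ is constant. Thus on $S$,
\begin{align}\label{eqn:onS}
u_1=c\cos\pi t,\qquad f=c'\sin\pi t,\qquad c,c'\neq0.
\end{align}

Since $p$ was arbitrary, $N=\nabla f/|\nabla f|$ is a $C^1$ vector field on $\{f\neq0\}$, and $N(p+tN(p))=N(p)$ for small $t$. Writing $\nabla f=|\nabla f|N$ in the equation for $f$, we have
\begin{align*}
-3\pi^2u_1^2f={\rm div}(u_1^2\nabla f)=\pa_N\left(u_1^2|\nabla f|\right)+u_1^2|\nabla f|\,{\rm div}N.
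\end{align*}
By \eqref{eqn:onS}, the first term on the right is equal to the left hand side, and so ${\rm div}N=0$ on $\{f\neq0\}$.

Let $B=DN(p)$. Differentiating $N(p+tN(p))=N(p)$ in $t$ gives $BN=0$. Differentiating it in $p$ gives $DN(p+tN)=B(I+tB)^{-1}$. This matrix has trace zero for all small $t$, and hence ${\rm tr}B^2=0$. If $P$ is the orthogonal projection onto $N^\perp$, then
\begin{align*}
B=BP=|\nabla f|^{-1}P(D^2f)P,
\end{align*}
which is symmetric. Therefore $B=0$, and $N$ is constant on some ball.

This means that $\overline\Om$ contains two segments of length $1$ on distinct parallel lines. They span a parallelogram with a diagonal of length greater than $1$, which contradicts $D=1$.
\end{proof}

\section{The Cross-Sections Of A Domain With Small Gap}\label{sec:cross}

From now on $V=0$, and $\Om$ is a plane domain in normal position. Functions in $H^1_0(\Om)$ are extended by zero. The letters $c$ and $C$ denote positive absolute constants.

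The support function of $\overline\Om-\overline\Om$ is at least $w$ in every direction, and so this set contains the point $(0,w)$. Hence $\overline\Om$ contains a segment $\{x_0\}\times[-w/2,w/2]$. For $0\leq x\leq d$, let $[f_1(x),f_2(x)]$ be the cross-section of $\overline\Om$ at $x$, and let $h=f_2-f_1$. The convex function $f_1$ has its minimum at $x_0$, and the concave function $f_2$ has its maximum there. Thus $|f_1'|+|f_2'|=|h'|$ almost everywhere. We set
\begin{align*}
U(x)=\frac{\pi^2}{h(x)^2}-\frac{\pi^2}{w^2},
\end{align*}
with $U=+\infty$ outside $[0,d]$. This is a non-negative convex function, and $U(x_0)=0$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(-w/2,w/2)$, and $u(x)$ for $u(x,\cdot)$. The normalised first eigenfunctions of the full interval and of the cross-section are
\begin{align*}
\phi(y)=\sqrt{\frac2w}\cos\frac{\pi y}{w},\qquad\psi(x,y)=\sqrt{\frac2{h(x)}}\sin\frac{\pi(y-f_1(x))}{h(x)},
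\end{align*}
with $\psi=0$ outside $\Om$. We let $v^\perp=v-\langle v,\phi\rangle\phi$, and define
\begin{align*}
q(v)=\|\pa_yv\|^2-\frac{\pi^2}{w^2}\|v\|^2,\qquad Q(u)=\int\|\pa_xu\|^2+q(u(x))\ud x.
\end{align*}
The form $Q$ on $H^1_0(\Om)$ has eigenvalues $\La_j=\la_j-\pi^2/w^2$, so that $\Ga(\Om)=\La_2-\La_1$. For $v\in H^1_0(f_1(x),f_2(x))$ we have
\begin{align}\label{eqn:q}
q(v)\geq U(x)\|v\|^2,\qquad\|v^\perp\|^2\leq w^2q(v),
\end{align}
with equality in the first bound for $v=\psi(x)$. The second holds because $q(v)=q(v^\perp)\geq3\pi^2w^{-2}\|v^\perp\|^2$.

Differentiating the formula for $\psi$, and using $U'=-2\pi^2h'/h^3$, gives
\begin{align}\label{eqn:psix}
\|\pa_x\psi\|\leq C|h'|/h\leq Cw^2|U'|.
\end{align}
As in \cite{J} and Section 3 of \cite{B}, the relation $\langle\psi,\pa_x\psi\rangle=0$ shows that for $\chi\in C_c^\infty(0,d)$,
\begin{align}\label{eqn:test}
Q(\chi\psi)=\int(\chi')^2+\left(U+\|\pa_x\psi\|^2\right)\chi^2\ud x.
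\end{align}

\begin{prop}\label{prop:flat}
Take a sequence of domains in normal position with $w\to0$ and $\Ga(\Om)\to3\pi^2$. Then $U\to0$ locally uniformly on $(0,1)$. Moreover, for a suitable choice of signs, the normalised eigenfunctions satisfy
\begin{align}\label{eqn:modes}
\sup_{0\leq x\leq1}\left\|u_j(x)-\sqrt2\sin(j\pi x)\phi\right\|\to0,\qquad j=1,2.
\end{align}
\end{prop}

\begin{proof}{Proposition \ref{prop:flat}}
It is enough to show that every subsequence has a further subsequence with these properties. Following \cite{J}, let $L\leq1$ be the largest number such that the interval $\{U\leq L^{-2}\}$ has length at least $L$. On one side of $x_0$, concavity gives $h\geq w(1-3|x-x_0|)$, and so $U\leq Cw^{-2}|x-x_0|$ there for $|x-x_0|\leq\tfrac16$. Hence $L\geq cw^{2/3}$, and $w/L\to0$.

Consider the convex functions $\tilde U(t)=L^2U(x_0+Lt)$, which vanish at $0$. On one of the intervals $[0,\tfrac12]$ and $[-\tfrac12,0]$ we have $\tilde U\leq1$, and hence $\tilde U\leq2|t|$. By the maximality of $L$ we have $\tilde U(\pm2)>\tfrac14$, and hence $\tilde U\geq|t|/8$ for $|t|\geq2$. After passing to a subsequence, there is a non-empty open interval $I$ on which $\tilde U$ converges locally uniformly to a finite convex function $U^*$, while $\tilde U\to\infty$ outside $\overline I$. We have $\inf U^*=0$, and the Dirichlet operator $-d^2/dt^2+U^*$ on $I$ has discrete spectrum $\nu_1<\nu_2<\cdots$. We claim that
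\begin{align}\label{eqn:limit}
L^2\La_j\to\nu_j,\qquad j=1,2.
\end{align}

On compact subsets of $I$ the derivatives $\tilde U'$ are bounded, and so there \eqref{eqn:psix} gives $L^2\|\pa_x\psi\|^2\leq C(w/L)^4(\tilde U')^2\to0$. Using rescaled functions from $C_c^\infty(I)$ in \eqref{eqn:test}, the min-max principle gives $\limsup L^2\La_j\leq\nu_j$.

For the other direction, let $\chi_j=\langle u_j,\phi\rangle$. By \eqref{eqn:q}, we have $\int\|u_j^\perp\|^2\ud x\leq w^2\La_j\to0$, and
\begin{align*}
\int(\chi')^2+U\chi^2\ud x\leq c_1^2\La_1+c_2^2\La_2\qquad\text{for }\chi=c_1\chi_1+c_2\chi_2.
\end{align*}
The functions $L^{1/2}\chi_j(x_0+Lt)$ are therefore bounded in $H^1(\R)$ and in $L^2(|t|\ud t)$. Along a subsequence they converge in $L^2(\R)$, and locally uniformly, to an orthonormal pair which vanishes outside $I$. Lower semicontinuity and the min-max principle give $\nu_j\leq\liminf L^2\La_j$. This proves \eqref{eqn:limit}, and shows that the two limits are the first two eigenfunctions on $I$.

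From \eqref{eqn:limit} we have $L^2\Ga(\Om)\to\nu_2-\nu_1>0$, and so $L$ has a positive limit $L_0$. Since $|I|\leq1/L_0$,
\begin{align*}
\nu_2-\nu_1=3\pi^2L_0^2\leq3\pi^2/|I|^2.
\end{align*}
By \eqref{eqn:AC} and Theorem \ref{thm:equality} with $n=1$, we must have $|I|=1/L_0$ and $U^*=0$. Returning to the variable $x$, this says that $U\to0$ locally uniformly on $(0,1)$, and that $\chi_j\to\pm\sqrt2\sin j\pi x$ uniformly on $[0,1]$. Finally,
\begin{align*}
\sup_x\|u_j^\perp(x)\|^2\leq2\left(\int\|u_j^\perp\|^2\ud x\right)^{1/2}\left(\int\|\pa_xu_j\|^2\ud x\right)^{1/2}\leq2w\La_j\to0,
\end{align*}
which gives \eqref{eqn:modes}.
\end{proof}

\section{The Effect Of The Ends On The Gap}\label{sec:ends}

In this section we prove the following lower bound, in which $\hat a_\pm=\min\{a_\pm,w^2\}$.

\begin{prop}\label{prop:lower}
Along any sequence as in Proposition \ref{prop:flat},
\begin{align*}
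\Ga(\Om)\geq3\pi^2+6\pi^2\int\left(1-d+\hat a_-(y)+\hat a_+(-y)\right)\phi(y)^2\ud y-o(w^2).
\end{align*}
\end{prop}

We fix a small number $0<\delta<\tfrac1{20}$. Until the last step of the proof, the terms $o(\cdot)$ and $O(\cdot)$ refer to the limit along the sequence with $\delta$ fixed, and inequalities are claimed only sufficiently far along the sequence. The constants $C$ do not depend on $\delta$. We divide $(0,d)$ into its ends and its middle,
\begin{align*}
E=(0,2\delta)\cup(d-2\delta,d),\qquad M=[2\delta,d-2\delta].
\end{align*}

\begin{defn}[The Comparison Operator]
Let $W$ be equal to $U$ on $[\delta,d-\delta]$, and extend it to $[0,d]$ by supporting lines of $U$ at $\delta$ and $d-\delta$. We let $\omega_j$ and $g_j$ be the eigenvalues and normalised eigenfunctions of the Dirichlet operator $-d^2/dx^2+W$ on $(0,d)$, with $g_j'(0)>0$.
\end{defn}

The potential $W$ is convex, and so \eqref{eqn:AC} gives
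\begin{align}\label{eqn:lavine}
\omega_2-\omega_1\geq3\pi^2d^{-2}\geq3\pi^2+6\pi^2(1-d).
\end{align}
By Proposition \ref{prop:flat} and convexity, $U$ and $U'$ tend to zero uniformly on $[\delta,d-\delta]$. Thus $\eps=\sup|W|$ tends to zero, $\omega_j\to j^2\pi^2$, and $g_j(d\,\cdot)$ converges to $\sqrt2\sin j\pi x$ in $C^1[0,1]$. In particular, on $E$ we have
\begin{align}\label{eqn:g}
g_1^2\leq\left(\tfrac14+C\delta\right)g_2^2,\qquad g_2^2\geq(8\pi^2-C\delta)\min\{x,d-x\}^2.
\end{align}

Since $W\leq U$, it follows from \eqref{eqn:q} that $b_x(v)=q(v)-W(x)\|v\|^2$ is a non-negative quadratic form on $H^1_0(f_1(x),f_2(x))$, and that
\begin{align}\label{eqn:perp}
\|v^\perp\|^2\leq w^2\left(b_x(v)+\eps\|v\|^2\right).
\end{align}
For $\delta\leq x\leq d-\delta$, the function $\psi(x)$ lies in the kernel of $b_x$. For a function $F(x,y)$ we define the energy density
\begin{align*}
\E[F](x)=\|\pa_xF\|^2+b_x(F(x)).
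\end{align*}
We will use the following identity. If $u\in H^1_0(\Om)$ and $g_j$ has no zero in $(s,t)$, then an integration by parts gives
\begin{align}\label{eqn:jacobi}
\int_s^t\|\pa_xu\|^2+q(u)-\omega_j\|u\|^2\ud x=\int_s^tg_j^2\,\E[u/g_j]\ud x+\left[\frac{g_j'}{g_j}\|u\|^2\right]_s^t.
\end{align}
The boundary term vanishes at $0$, since $\|u(x)\|^2\leq x\int_0^x\|\pa_xu\|^2$, and similarly at $d$.

\subsection{A Lower Bound On $\La_2$}

\begin{lem}\label{lem:La2}
There is a function $u$ in the span of $u_1$ and $u_2$ such that $F=u/g_2$ satisfies
\begin{align}\label{eqn:F}
\|F(x)-\phi\|\to0\quad\text{uniformly on }[\delta,2\delta]\cup[d-2\delta,d-\delta],
\end{align}
and such that, with $A=\int_Eg_2^2\,\E[F]\ud x$,
\begin{align*}
\La_2-\omega_2\geq A-o(w^2).
\end{align*}
\end{lem}

\begin{proof}{Lemma \ref{lem:La2}}
The numbers $\kappa_-=(g_2'/g_2)(2\delta)$ and $\kappa_+=-(g_2'/g_2)(d-2\delta)$ both tend to $2\pi\cot4\pi\delta>0$. On $H^1(M)$ we consider the Robin form
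\begin{align*}
\mathcal{M}(\chi)=\int_M(\chi')^2+(W-\omega_2)\chi^2\ud x+\kappa_-\chi(2\delta)^2+\kappa_+\chi(d-2\delta)^2.
\end{align*}
The restriction of $g_2$ to $M$ is an eigenfunction of $\mathcal{M}$ with eigenvalue $0$. It has exactly one zero, and so it is the second eigenfunction. Therefore $\mathcal{M}(\chi)\geq0$ whenever $\chi$ is orthogonal to the normalised first eigenfunction $z>0$.

We choose $u=c_1u_1+c_2u_2$, with $c_1^2+c_2^2=1$ and $c_2\geq0$, so that $\chi=\langle u,\phi\rangle$ is orthogonal to $z$ on $M$. The function $z$ converges to the first eigenfunction of the limiting Robin problem, which is positive and even about $x=\tfrac12$. By \eqref{eqn:modes} this forces $c_1\to0$, and \eqref{eqn:F} follows.

We now apply \eqref{eqn:jacobi} on the two components of $E$, and write $u=\chi\phi+u^\perp$ on $M$. This gives
\begin{align*}
\La_2-\omega_2\geq Q(u)-\omega_2=A+\int_Mb_x(u)\ud x+\mathcal{M}(\chi)+\int\mathcal{M}\left(u^\perp(\cdot,y)\right)\ud y.
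\end{align*}
We know that $\mathcal{M}(\chi)\geq0$. Since $\kappa_\pm>0$, we see from \eqref{eqn:perp} that the last term is at least
\begin{align*}
-C\int_M\|u^\perp\|^2\ud x\geq-Cw^2\int_Mb_x(u)\ud x-Cw^2\eps.
\end{align*}
The first of these two terms is absorbed by $\int_Mb_x(u)\ud x$, and the second is $o(w^2)$.
\end{proof}

\subsection{An Upper Bound On $\La_1$}

We next use the same function $F$ to construct the ends of a test function for $\La_1$.

\begin{lem}\label{lem:La1}
With $A$ as in Lemma \ref{lem:La2},
\begin{align*}
\La_1-\omega_1\leq\left(\tfrac14+C\delta\right)A+o(w^2).
\end{align*}
\end{lem}

\begin{proof}{Lemma \ref{lem:La1}}
On $[\delta,d-\delta]$, the bound \eqref{eqn:perp} gives $\|\psi^\perp\|^2\leq w^2\eps$, and so $\langle\psi,\phi\rangle\to1$ uniformly. We write $\psi/\langle\psi,\phi\rangle=\phi+\sigma$, where $\sigma$ is orthogonal to $\phi$. Using also \eqref{eqn:psix}, we have
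\begin{align}\label{eqn:sigma}
\|\sigma\|^2+\|\pa_x\sigma\|^2=o(w^2)
\end{align}
uniformly on this interval.

Let $\alpha=\langle F,\phi\rangle$, which tends to $1$ uniformly on $[\delta,2\delta]$ by \eqref{eqn:F}. Let $\theta(x)$ be equal to $1$ on $(0,\delta]$, and decrease linearly to $0$ at $2\delta$. We set $G=\phi+\sigma$ on $M$, and on $(0,2\delta)$ we define $G$ by
\begin{align*}
\alpha(2\delta)G=\theta F+(1-\theta)\alpha(\phi+\sigma)=\alpha\phi+\theta F^\perp+(1-\theta)\alpha\sigma.
\end{align*}
The two definitions agree at $2\delta$. We define $G$ in the same way on $(d-2\delta,d)$, and all estimates below hold there too. The quotient $g_1/g_2$ is Lipschitz on $E$, because the Wronskian of $g_1$ and $g_2$ vanishes to third order at $0$ and $d$. Hence $v=g_1G$ belongs to $H^1_0(\Om)$.

On $M$ we have $\E[G]=\|\pa_x\sigma\|^2=o(w^2)$. On $(0,2\delta)$, the function $\phi+\sigma$ is in the kernel of $b_x$ wherever $\theta\neq1$, and so
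\begin{align*}
\alpha(2\delta)^2\E[G]=(\alpha')^2+\|\theta\pa_xF^\perp+R\|^2+\theta^2b_x(F),
\end{align*}
where
\begin{align*}
R=\theta'(F^\perp-\alpha\sigma)+(1-\theta)(\alpha'\sigma+\alpha\pa_x\sigma).
\end{align*}
We compare this with $\E[F]=(\alpha')^2+\|\pa_xF^\perp\|^2+b_x(F)$. The remainder $R$ vanishes on $(0,\delta)$. On $(\delta,2\delta)$, the bounds \eqref{eqn:perp}, \eqref{eqn:F} and \eqref{eqn:sigma} give
\begin{align*}
\|R\|^2\leq O(w^2)\E[F]+o(w^2).
\end{align*}
Since $\|\theta\pa_xF^\perp+R\|^2\leq(1+\delta)\|\pa_xF^\perp\|^2+(1+\delta^{-1})\|R\|^2$, we obtain
\begin{align*}
\E[G]\leq(1+2\delta)\E[F]+o(w^2)
\end{align*}
uniformly on $E$. By \eqref{eqn:jacobi} with $j=1$, and the first bound in \eqref{eqn:g},
\begin{align*}
(\La_1-\omega_1)\int_\Om v^2\leq\int_0^dg_1^2\,\E[G]\ud x\leq\left(\tfrac14+C\delta\right)A+o(w^2).
\end{align*}
As $\int_\Om v^2\geq\int_Mg_1^2\ud x\geq1-\delta$, the lemma follows.
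\end{proof}

\subsection{A Lower Bound On $A$}

\begin{lem}\label{lem:A}
The quantity $A$ satisfies
\begin{align*}
A\geq(8\pi^2-C\delta)\int(\hat a_-+\hat a_+)\phi^2\ud y-o(w^2).
\end{align*}
\end{lem}

\begin{proof}{Lemma \ref{lem:A}}
For almost every $y$, the function $F(\cdot,y)$ is locally absolutely continuous on $(0,2\delta]$, and vanishes for $x\leq a_-(y)$. If $0<a_-(y)<2\delta$, the Cauchy--Schwarz inequality gives
\begin{align*}
a_-(y)F(2\delta,y)^2\leq a_-(y)\int_{a_-(y)}^{2\delta}\frac{\ud x}{x^2}\int_0^{2\delta}x^2(\pa_xF)^2\ud x\leq\int_0^{2\delta}x^2(\pa_xF)^2\ud x.
\end{align*}
For the other values of $a_-(y)$ the left hand side is zero. We integrate in $y$, and use $b_x\geq0$ and the second bound in \eqref{eqn:g}, to find that
\begin{align*}
\int_0^{2\delta}g_2^2\,\E[F]\ud x\geq(8\pi^2-C\delta)\int\hat a_-(y)F(2\delta,y)^2\ud y.
\end{align*}
Since $0\leq\hat a_-\leq w^2$, by \eqref{eqn:F} we may replace $F(2\delta,y)$ by $\phi(y)$ with an error $o(w^2)$. The other end is treated in the same way.
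\end{proof}

\begin{proof}{Proposition \ref{prop:lower}}
Lemmas \ref{lem:La2} and \ref{lem:La1} give
\begin{align*}
\Ga(\Om)\geq\omega_2-\omega_1+\left(\tfrac34-C\delta\right)A-o(w^2).
\end{align*}
For small $\delta$ the coefficient of $A$ is positive. Inserting \eqref{eqn:lavine} and Lemma \ref{lem:A}, and using $\hat a_\pm\leq w^2$, we obtain
\begin{align*}
\Ga(\Om)\geq3\pi^2+6\pi^2(1-d)+6\pi^2\int(\hat a_-+\hat a_+)\phi^2\ud y-C\delta w^2-o(w^2).
\end{align*}
The function $\phi^2$ is even and has integral $1$, and $\delta$ can be taken arbitrarily small. This proves the proposition.
\end{proof}

\section{The Truncated Disc And The Shape Of The Ends}\label{sec:disc}

The constant in Theorem \ref{thm:second} comes from the second moment of $\phi^2$,
\begin{align}\label{eqn:beta}
\int y^2\phi^2\ud y=\beta w^2,\qquad\beta=\frac1{12}-\frac1{2\pi^2},\qquad12\pi^2\beta=\pi^2-6.
\end{align}

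\begin{prop}\label{prop:disc}
As $w\to0$, we have $\Ga(S_w)\leq3\pi^2+(\pi^2-6)w^2+O(w^3)$.
\end{prop}

\begin{proof}{Proposition \ref{prop:disc}}
The horizontal chord of $S_w$ at height $y$ has length $\sqrt{1-4y^2}$. Hence, for $u\in H^1_0(S_w)$,
\begin{align*}
\int(\pa_xu)^2\ud x\geq\pi^2(1+4y^2)\int u^2\ud x.
\end{align*}
For fixed $x$, we write $u=\chi\phi+u^\perp$. By \eqref{eqn:q} and \eqref{eqn:beta}, for small $w$,
\begin{align*}
q(u)+4\pi^2\int(y^2-\beta w^2)u^2\ud y\geq(w^{-2}-Cw^2)\|u^\perp\|^2-Cw^2|\chi|\,\|u^\perp\|\geq-Cw^6\chi^2.
\end{align*}
Combining these two bounds gives
\begin{align}\label{eqn:disc1}
\La_1\geq\pi^2+4\pi^2\beta w^2-Cw^6.
\end{align}

To estimate $\La_2$, let $a(y)=\tfrac12(1-\sqrt{1-4y^2})$ and $s(x)=\sin2\pi x$. For $a(y)\leq x\leq\tfrac12$ we define
\begin{align*}
g(x,y)=s(x)-k(x,y),\qquad k(x,y)=s(a(y))\left(1-\frac{x-a(y)}{w}\right)_+,
\end{align*}
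and we extend $g$ to be odd about $x=\tfrac12$. Then $g\phi\in H^1_0(S_w)$, and it is orthogonal to $u_1$ by symmetry. Integrating by parts in $y$ shows that $Q(g\phi)=\int_{S_w}|\nabla g|^2\phi^2$.

For each $y$, the function $k$ is supported in an interval of length $w$, and satisfies $|k|\leq Cw^2$ and $|\nabla k|\leq Cw$. Using $s''=-4\pi^2s$, we find that
\begin{align*}
\int_a^{1/2}|\nabla g|^2-4\pi^2g^2\ud x=s(a)s'(a)+\int_a^{1/2}|\nabla k|^2-4\pi^2k^2\ud x=4\pi^2y^2+O(w^3),
\end{align*}
while $\int_a^{1/2}g^2\ud x=\tfrac14+O(w^2)$. Integrating against $\phi^2$ gives
\begin{align}\label{eqn:disc2}
\La_2\leq4\pi^2+16\pi^2\beta w^2+O(w^3).
\end{align}
The proposition follows from \eqref{eqn:beta}, \eqref{eqn:disc1} and \eqref{eqn:disc2}.
\end{proof}

It remains to bring in the diameter. For any domain in normal position, the points $(a_-(y),y)$ and $(d-a_+(y'),y')$ are at distance at most $1$. Since $\sqrt{1-r}\leq1-r/2$, this gives
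\begin{align}\label{eqn:diam}
1-d+a_-(y)+a_+(y')\geq\tfrac12(y-y')^2.
\end{align}
The quantities $1-d$, $a_-$ and $a_+$ are non-negative, and the right hand side is at most $w^2/2$. Hence \eqref{eqn:diam} remains true with $\hat a_\pm$ in place of $a_\pm$.

\begin{proof}{Theorem \ref{thm:second}}
Take any sequence $w\to0$, and domains in normal position with $\Ga(\Om)\leq\gamma(w)+w^3$. By \eqref{eqn:AC} and Proposition \ref{prop:disc}, we have $\Ga(\Om)\to3\pi^2$. We can therefore apply Proposition \ref{prop:lower}, and \eqref{eqn:diam} with $y'=-y$ gives
\begin{align*}
\Ga(\Om)\geq3\pi^2+12\pi^2\int y^2\phi^2\ud y-o(w^2)=3\pi^2+(\pi^2-6)w^2-o(w^2).
\end{align*}
This is the required lower bound on $\gamma(w)$. Since $\gamma(w)\leq\Ga(S_w)$, Proposition \ref{prop:disc} completes the proof.
\end{proof}

\begin{proof}{Theorem \ref{thm:shape}}
It is again enough to argue along subsequences. By \eqref{eqn:diam}, the functions
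\begin{align*}
Z(t)=w^{-2}\left(1-d+\hat a_-(wt)+\hat a_+(-wt)\right)-2t^2,\qquad|t|<\tfrac12,
\end{align*}
are non-negative. Proposition \ref{prop:lower} and the assumption on the gap show that $\int Z(t)\cos^2\pi t\ud t\to0$, and so we may assume that $Z\to0$ almost everywhere. At any point where $Z\to0$, the bound $2t^2<1$ shows that eventually $a_-(wt)<w^2$ and $a_+(-wt)<w^2$.

The non-negative convex functions $w^{-2}a_\pm(wt)$ are therefore locally bounded. Passing to a subsequence, they converge locally uniformly to convex functions $\alpha_\pm\geq0$, and $w^{-2}(1-d)$ converges to some $\tau\geq0$. These limits satisfy
\begin{align*}
\tau+\alpha_-(t)+\alpha_+(-t)=2t^2.
\end{align*}
Setting $t=0$ gives $\tau=\alpha_\pm(0)=0$. Passing to the limit in \eqref{eqn:diam}, we then have
\begin{align*}
\alpha_-(t)+\alpha_+(-s)\geq\tfrac12(t+s)^2,
\end{align*}
with equality when $t=s$. It follows that $\alpha_-'(s)=2s$ wherever $\alpha_-$ is differentiable. Hence $\alpha_-(t)=t^2$, and so also $\alpha_+(t)=t^2$.
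\end{proof}

\end{document}
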